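# Nonlinear current fluctuations and dissipation for general Langevin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermodynamic uncertainty relation bounds entropy production by the mean and variance of a current. We extend it to nonlinear functions of a current sampled at any number of times, for overdamped Langevin dynamics at finite time and from an arbitrary initial state. The extension involves one new quantity, the mutual information between the current and a blurred copy of it, which is fixed by the statistics of the current alone. The inequality is optimal at every value of the entropy production and of this information. Its simplest consequence is the transient relation of Dechant and Sasa with an additional non-negative term built from the first four moments. For a particle with a slow hidden velocity, the displacement statistics yield the entropy production up to a logarithmic remainder, even when the mean current vanishes and the observed motion is time-reversal symmetric.

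## I. Introduction

Repeated tracking of a molecular motor or a driven colloid produces a histogram of displacements. Motors stall and swimmers turn, so this histogram is often skewed or has several peaks. The best-known link between it and the underlying dissipation uses only its mean and variance. This is the thermodynamic uncertainty relation (TUR), proposed by Barato and Seifert [1] and proven for steady states at long [2] and finite [3] times. Dechant and Sasa [4] showed that, for overdamped Langevin dynamics with time-independent coefficients and any initial state,

$$\Sigma\ \ge\ \frac{2(T\dot m)^2}{V}. \tag{1}$$

Here $m(T)$ and $V(T)$ are the mean and variance of a time-integrated current, and $\Sigma$ is the total entropy production up to time $T$. They derived Eq. (1) from a bound on the cumulant generating function and used it to define a transport efficiency.

Equation (1) has since been extended to jump processes [5] and time-dependent driving [6]. It has been sharpened by combining several currents [7], or currents with state observables [8,9]. Its most recent versions remove from $V$ the part inherited from the initial state [10,11]. These results concern observables that are additive in time, and hence linear in the current. They extract nothing from a current whose mean vanishes.

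Existing bounds for nonlinear observables need other input. The fluctuation-response inequality [12] requires the response to a perturbation. The Fisher information about time in the distribution of the *state* is at most $\Sigma/(2T^2)$ [13], but this is false for the distribution of a current, which spreads even in equilibrium. Estimates based on the irreversibility of the observed signal [14] vanish for a free swimmer with hidden orientation [15]. Those based on the variance sum rule [16] use the short-time limit of correlation functions.

In this paper, we derive a bound on the generating function and an uncertainty relation for nonlinear, multi-time functions of a current. Both contain the results of Ref. [4] as limiting cases, and both use only the unperturbed statistics of the current. We give an explicit strengthening of Eq. (1), show that the general relation is optimal, and exhibit systems in which the gain over Eq. (1) is arbitrarily large.

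## II. Bound on the generating function

We consider $M$ variables, even under time reversal, that obey the Itô equation

$$\dot{\mathbf x}=\mathbf A(\mathbf x)+\sqrt2\,\mathbf G(\mathbf x)\cdot\boldsymbol\xi(t), \tag{2}$$

with unit white noise $\boldsymbol\xi$ and positive definite $\mathbf B=\mathbf G\mathbf G^{\mathsf T}$. Let $P(\mathbf x,t)$ be the probability density and $F_a=A_a-\sum_b\partial_bB_{ab}$. The local mean velocity and the entropy production are

$$\boldsymbol\nu=\mathbf F-\mathbf B\nabla\ln P,\qquad \sigma(t)=\langle\boldsymbol\nu\cdot\mathbf B^{-1}\boldsymbol\nu\rangle_t,\qquad \Sigma=\int_0^T\!dt\,\sigma(t). \tag{3}$$

A current with $d$ components is defined by the Stratonovich product $\dot R=\mathbf Z(\mathbf x)\circ\dot{\mathbf x}$, where $\mathbf Z$ is a $d\times M$ matrix. We take $\mathbf x$ on a torus, $\mathbf A$, $\mathbf G$ and $\mathbf Z$ smooth, and the initial density $P_0$ smooth and positive but otherwise arbitrary. The calculation carries over to unbounded domains whenever the boundary terms vanish.

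Divide $[0,T]$ into $n$ consecutive intervals with lengths $\tau=(\tau_1,\dots,\tau_n)$, and let $R_i$ be the increment of the current over the $i$th interval. We define the *readout*

$$Y=(R_1+\eta_1,\dots,R_n+\eta_n), \tag{4}$$

where $\eta$ is a centered Gaussian vector with positive definite covariance, independent of the dynamics. We are free to choose this noise, and it can be added after the measurement. With $H$ the differential entropy, the mutual information between the increments and the readout is $I=H(Y)-H(\eta)$. If the components of $\eta$ are independent with variance $s$, the Gaussian maximum-entropy property gives

$$I\le\frac12\sum_{i=1}^n\sum_{k=1}^d\ln\Big(1+\frac{\operatorname{Var}R_{i,k}}{s}\Big). \tag{5}$$

For a function $f$ of the readout, we introduce the generating function

$$K_\tau[f]=\Big\langle\ln\big\langle e^{f(Y)}\,\big|\,\eta\big\rangle_\tau\Big\rangle, \tag{6}$$

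in which the inner average is over trajectories and the outer one is over $\eta$.

Our first main result is as follows. Let $\kappa>0$, and let $\tau'$ be a second set of intervals in which each $\tau_i'$ equals either $\kappa\tau_i$ or $\tau_i/\kappa$. Then, for every smooth $f$ with bounded derivatives,

$$K_\tau[f]\ \ge\ \langle f(Y)\rangle_{\tau'}-\frac{(\kappa-1)^2}{4\kappa}\,(\Sigma+I)_{\tau'}. \tag{7}$$

The proof is given in Sec. V. For $n=1$ and $f(Y)=hY$, the left-hand side is the ordinary cumulant generating function, whatever the value of $s$. Letting $s\to\infty$ removes $I$ and gives the time-rescaling bound of Ref. [4].

Nonlinear $f$ probe the whole distribution $\rho_\tau$ of the readout. Jensen's inequality gives $K_\tau[f]\le\ln\langle e^f\rangle_\tau$. The Donsker–Varadhan formula $D_{\rm KL}(\rho_{\tau'}\|\rho_\tau)=\sup_f(\langle f\rangle_{\tau'}-\ln\langle e^f\rangle_\tau)$ then yields, for $n=1$ and any $T'\ne T$,

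$$\Sigma(T')\ \ge\ \frac{4TT'}{(T'-T)^2}\,D_{\rm KL}(\rho_{T'}\|\rho_T)-I(T'). \tag{8}$$

Two histograms of the same current, taken at different times, therefore bound the entropy production.

## III. Thermodynamic uncertainty relation and transport efficiency

Let $\mathcal V[f]=\langle\operatorname{Var}(f(Y)\,|\,\eta)\rangle$ be the variance of $f$ over trajectories, averaged over the readout noise. It never exceeds $\operatorname{Var}f(Y)$. Our second main result is

$$\boxed{\ \Sigma+I\ \ge\ \frac{2}{\mathcal V[f]}\Big(\sum_{i=1}^n\big|\tau_i\,\partial_{\tau_i}\langle f(Y)\rangle\big|\Big)^2\ } \tag{9}$$

for every smooth $f$ that grows at most polynomially, together with its derivatives, and has $\mathcal V[f]>0$. The derivatives are taken at fixed $f$ and fixed distribution of $\eta$. They require only that the same data be sampled at different times.

For $n=1$, linear $f$ and $s\to\infty$, Eq. (9) reduces to Eq. (1), or to its multidimensional form [7] if $d>1$. The proof also allows the variance to be conditioned on $\mathbf x(0)$, so the refinement of Refs. [10,11] carries over to nonlinear $f$. Optimizing $f$ separately for each interval gives a bound in terms of Fisher information,

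$$\Sigma\ \ge\ 2\sum_{i=1}^n\tau_i^2\int dy\,\frac{(\partial_{\tau_i}\rho_\tau)^2}{\rho_\tau}-I. \tag{10}$$

This is the counterpart for currents of the bound in Ref. [13].

Quadratic functions already give an explicit improvement of Eq. (1). Take $n=d=1$, let $\mu_3$ and $\mu_4$ be the third and fourth central moments of $R$, and define

$$\Delta=T\dot V-\frac{\mu_3}{V}\,T\dot m,\qquad W=\mu_4-V^2-\frac{\mu_3^2}{V}. \tag{11}$$

With $\delta R=R-m$, the quantity $W$ is the variance of $\delta R^2-(\mu_3/V)\delta R$. We assume $V,W>0$ and choose

$$f(y)=a(y-m)+b\big[(y-m)^2-(\mu_3/V)(y-m)\big],$$

with $m$, $V$ and $\mu_3$ held at their values at time $T$. Then $T\partial_T\langle f\rangle=aT\dot m+b\Delta$. At fixed $\eta$ and up to a constant,

$$f=(a+2b\eta)\,\delta R+b\big[\delta R^2-(\mu_3/V)\delta R\big].$$

The two terms are uncorrelated, so $\mathcal V[f]=a^2V+b^2(W+4sV)$. Maximizing Eq. (9) over $a$ and $b$ and using Eq. (5), we obtain for every $s>0$

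$$\Sigma\ \ge\ \frac{2(T\dot m)^2}{V}+\frac{2\Delta^2}{W+4sV}-\frac12\ln\Big(1+\frac Vs\Big). \tag{12}$$

We now use $\ln(1+z)\le z$. If $|\Delta|>V$ we set $s=W/[4(|\Delta|-V)]$, and otherwise we let $s\to\infty$. With $(z)_+=\max(z,0)$, the result is

$$\boxed{\ \Sigma\ \ge\ \frac{2(T\dot m)^2}{V}+\frac{2\,(|\Delta|-V)_+^2}{W}\ } \tag{13}$$

This is Eq. (1) plus a non-negative term, with no free parameters and no reference to the readout noise.

Subtracting $I$ from the right-hand side of Eq. (9), taking the supremum over $f$, $\eta$ and the intervals, and dividing by $\Sigma$ defines a transport efficiency $\chi$. It satisfies

$$\chi_R\le\chi\le1, \tag{14}$$

where $\chi_R=2(T\dot m)^2/(V\Sigma)$ is the efficiency of Ref. [4]. Below we find systems with $\chi_R=0$ and $\chi$ arbitrarily close to one.

## IV. Applications

### A. Free diffusion and optimality

Consider a particle on a $d$-dimensional torus with constant drift $\mathbf v$, diffusivity $D$ and uniform initial density, and let $R$ be its unwrapped displacement. Then $R$ is Gaussian with mean $\mathbf m=\mathbf vT$ and variance $V=2DT$ per component. For $n=1$,

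$$\Sigma=\frac{2|\mathbf m|^2}{V},\qquad I=\frac d2\ln\Big(1+\frac Vs\Big).$$

For $f(\mathbf y)=\mathbf a\cdot(\mathbf y-\mathbf m)+b|\mathbf y-\mathbf m|^2$ we have

$$T\partial_T\langle f\rangle=\mathbf a\cdot\mathbf m+b\,dV,\qquad \mathcal V[f]=|\mathbf a|^2V+b^2d\,(2V^2+4sV).$$

The maximum over $\mathbf a$ and $b$ of the right-hand side of Eq. (9) is therefore

$$\Sigma+\frac{dV}{V+2s}=\Sigma+d\tanh\frac Id\ \ge\ \Sigma+I-\frac{I^3}{3d^2}. \tag{15}$$

For each $d$, any pair of values $\Sigma\ge0$ and $I>0$ can be realized by choosing $\mathbf v$ and $s$. As $d\to\infty$, Eq. (9) approaches equality. Hence *$\Sigma+I$ cannot be replaced in Eq. (9) by any function of $\Sigma$ and $I$ that is smaller at even one such pair*. Already for $d=1$, the case $\mathbf v=0$ with $I\to0$ shows that the coefficient of $I$ cannot be lowered.

### B. Motors that stall

Next, let the velocity of a particle depend on a hidden angle $\vartheta$,

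$$\dot x=u(\vartheta)+\sqrt{2D}\,\xi_1,\qquad \dot\vartheta=\sqrt{2\epsilon}\,\xi_2. \tag{16}$$

The steady state is uniform, and $\Sigma=\langle u^2\rangle T/D$ for every $\epsilon>0$. Only the displacement is observed. As $\epsilon\to0$ at fixed $T$, its moments and their time derivatives converge to those of $R=uT+\zeta$. Here $u$ is random but constant in time, and $\zeta$ is an independent Gaussian with variance $2DT$. We work in this limit.

Suppose that the motor is stalled ($u=0$) with probability $p\in(0,1)$ and otherwise runs with $u=v$. This is a limit of smooth functions $u(\vartheta)$. We have

$$m=(1-p)vT,\qquad V=p(1-p)v^2T^2+2DT,\qquad \mu_3=-p(1-p)(1-2p)v^3T^3 .$$

The right-hand side of Eq. (1) stays below $2(1-p)/p$, although $\Sigma=(1-p)v^2T/D$ grows without limit.

On the other hand, $\Delta-V=(1-p)^2v^2T^2+O(T)$ for large $T$. Since $W$ is the minimum of $\operatorname{Var}(R^2-cR)$ over $c$, and $u^2=vu$,

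$$W\le\operatorname{Var}(R^2-vTR)=\operatorname{Var}\big[(2u-v)T\zeta+\zeta^2\big]=2v^2DT^3+8D^2T^2 .$$

The new term in Eq. (13) is thus at least $(1-p)^3\,\Sigma\,[1-O(1/T)]$. When stalls are rare, Eq. (13) recovers almost all of the entropy production, while the fraction recovered by Eq. (1) tends to zero.

### C. Transport without a mean current

If the mean current vanishes at all times, Eq. (13) becomes a statement about anomalous diffusion. With the local exponent $\alpha=d\ln V/d\ln T$ and the kurtosis $\beta=\mu_4/V^2$,

$$\Sigma\ \ge\ \frac{2(\alpha-1)_+^2}{\beta-1}. \tag{17}$$

Superdiffusion thus has a minimal cost in every system of the form (2). An earlier application of the TUR to anomalous diffusion [17] relies on a non-zero mean current.

Two intervals give more. In any steady state, take $\tau_1=\tau_2=\tau$ and $f=Y_1^2-Y_2^2$, and define

$$S(\tau)=\langle R_1^2\rangle,\qquad Q=\langle(R_1^2-R_2^2)^2\rangle .$$

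Since $\langle f\rangle=S(\tau_1)-S(\tau_2)$, both terms of the sum in Eq. (9) equal $\tau|\dot S|$. Moreover, $\mathcal V[f]=Q+8s\operatorname{Var}R_1\le Q+8sS$. For every $s>0$ we conclude that

$$\Sigma(2\tau)\ \ge\ \frac{8(\tau\dot S)^2}{Q+8sS}-\ln\Big(1+\frac Ss\Big). \tag{18}$$

We evaluate this for the model (16) with $\epsilon\to0$ and an *arbitrary* distribution of $u$. Now $\Sigma=2\tau\langle u^2\rangle/D$, and $R_1+R_2$ is independent of $R_1-R_2$. This gives

$$S=\tfrac12D\tau(\Sigma+4),\qquad \tau\dot S=D\tau(\Sigma+2),\qquad Q=8D^2\tau^2(\Sigma+2).$$

At $s=2D\tau/\Sigma$, the right-hand side of Eq. (18) equals

$$\Sigma\,\frac{\Sigma^2+4\Sigma+4}{\Sigma^2+3\Sigma+4}-2\ln\Big(1+\frac\Sigma2\Big)\ \ge\ \Sigma-2\ln\Big(1+\frac\Sigma2\Big). \tag{19}$$

The bound is positive for every $\Sigma>0$ and misses only a logarithmic remainder. An observer obtains it by maximizing Eq. (18) over $s$, without knowing $D$ or $u$.

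For $u=u_0\cos\vartheta$, all displacement increments have zero mean, so the relations of Refs. [4–11] applied to the displacement give only $\Sigma\ge0$. The observed trajectory is also statistically reversible: time reversal amounts to $u\to-u$, which the shift $\vartheta\to\vartheta+\pi$ undoes. Its irreversibility [14] therefore vanishes as well. Nevertheless, Eq. (19) shows that $\chi\to1$ at large $\Sigma$.

## V. Proof of the bounds

The idea is to store the current in a counter and to compute the entropy production of system and counter together. Treating state and current as one Markov process is standard [11], and the resulting entropy balance resembles that of a system coupled to a memory [18]. The rescaling of time comes from Ref. [4], and the Cauchy–Schwarz argument follows Refs. [9–11]. What we add are Eqs. (22) and (23), which show that the cost of the counter is finite and controlled by the statistics of the current. Appendix A justifies the integrations by parts.

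*The counter.* Let $r=(r_1,\dots,r_n)$ start at $r(0)=\eta$. During the $i$th interval, $t_{i-1}<t<t_i$, let $\dot r_i=\mathbf Z\circ\dot{\mathbf x}$ while the other $r_j$ stay fixed. Then $r(T)=Y$.

On this interval, define $\mathcal D=\nabla+\mathbf Z^{\mathsf T}\partial_{r_i}$. The chain rule gives $dg=\mathcal Dg\circ d\mathbf x$ for any $g(\mathbf x,r)$. Converting to Itô form, we find the generator of $(\mathbf x,r)$,

$$\mathcal L_i\,g=\mathbf F\cdot\mathcal Dg+\mathcal D\cdot(\mathbf B\,\mathcal Dg). \tag{20}$$

Write the joint density as $p(\mathbf x,r,t)=P(\mathbf x,t)\,q(r|\mathbf x,t)$. Because $\mathbf Z$ does not depend on $r$, the operator $\mathcal D$ can be integrated by parts like a gradient. Hence

$$\langle\mathcal L_i\,g\rangle_t=\langle\mathbf w\cdot\mathcal Dg\rangle_t,\qquad \mathbf w=\mathbf F-\mathbf B\,\mathcal D\ln p=\boldsymbol\nu-\mathbf B\,\mathcal D\ln q. \tag{21}$$

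*Entropy balance.* The density $q$ is normalized for each $\mathbf x$, so $\int dr\,\mathcal Dq=0$ and $\int dr\,\partial_tq=0$. The first identity gives

$$\langle\boldsymbol\nu\cdot\mathcal D\ln q\rangle=\int d\mathbf x\,P\,\boldsymbol\nu\cdot\!\int dr\,\mathcal Dq=0 .$$

Let $h(t)=-\langle\ln q\rangle_t$ be the entropy of the counter conditioned on the state. The second identity and Eq. (21) give

$$\dot h=-\langle\mathbf w\cdot\mathcal D\ln q\rangle=\langle\mathcal D\ln q\cdot\mathbf B\,\mathcal D\ln q\rangle .$$

Expanding the square of $\mathbf w$, we find that the entropy production rate of the joint process is

$$\varsigma(t)\equiv\langle\mathbf w\cdot\mathbf B^{-1}\mathbf w\rangle_t=\sigma(t)+\dot h(t). \tag{22}$$

Set $C_i=\int_{t_{i-1}}^{t_i}dt\,\varsigma\ge0$. Since $\eta$ is independent of $\mathbf x(0)$, we have $h(0)=H(\eta)$. Conditioning cannot increase entropy, so $h(T)\le H(Y)$. Therefore

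$$\sum_iC_i=\Sigma+h(T)-h(0)\ \le\ \Sigma+I. \tag{23}$$

*Proof of Eq. (7).* For the intervals $\tau$, let $U(\mathbf x,r,t)=\ln\langle e^{f(r(T))}\,|\,\mathbf x(t)=\mathbf x,\,r(t)=r\rangle$. The backward equation for $e^U$ reads

$$\partial_tU+\mathcal L_iU+\mathcal DU\cdot\mathbf B\,\mathcal DU=0 .$$

Primes denote quantities for the intervals $\tau'$. Let $\theta(t)$ be the piecewise linear map with $\theta(t_i)=t_i'$, whose slopes are $\kappa_i=\tau_i'/\tau_i$. Using Eq. (21) and completing the square,

$$\frac d{dt}\int U(t)\,p'(\theta(t))=\int\big[(\kappa_i-1)\,\mathbf w'\cdot\mathcal DU-\mathcal DU\cdot\mathbf B\,\mathcal DU\big]\,p'\ \le\ \frac{(\kappa_i-1)^2}{4}\,\varsigma'(\theta(t)).$$

At $t=T$, the integral $\int Up'$ equals $\langle f(Y)\rangle_{\tau'}$. At $t=0$ it equals $\langle U(\mathbf x(0),\eta,0)\rangle$, which is at most $K_\tau[f]$ by Jensen's inequality. Integrating with $dt=d\theta/\kappa_i$ gives

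$$K_\tau[f]\ \ge\ \langle f(Y)\rangle_{\tau'}-\sum_i\frac{(\kappa_i-1)^2}{4\kappa_i}\,C_i' . \tag{24}$$

The prefactor is the same for $\kappa_i=\kappa$ and $\kappa_i=1/\kappa$, so Eq. (7) follows from Eq. (23).

*Proof of Eqs. (9) and (10).* Let $g(\mathbf x,r,t)=\langle f(r(T))\,|\,\mathbf x(t)=\mathbf x,\,r(t)=r\rangle$, which obeys $\partial_tg+\mathcal L_ig=0$. The mean $\langle f(Y)\rangle$ is the initial average of $e^{\tau_1\mathcal L_1}\cdots e^{\tau_n\mathcal L_n}f$. Differentiation with respect to $\tau_i$ inserts a factor $\mathcal L_i$, which commutes with its own exponential. Thus, for *every* $t$ in the $i$th interval,

$$\partial_{\tau_i}\langle f(Y)\rangle=\langle\mathcal L_ig\rangle_t=\langle\mathbf w\cdot\mathcal Dg\rangle_t .$$

The backward equation also gives $d\langle g^2\rangle_t/dt=2\langle\mathcal Dg\cdot\mathbf B\,\mathcal Dg\rangle_t$. By the Cauchy–Schwarz inequality,

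$$\langle\mathcal L_ig\rangle_t^2\ \le\ \frac{\varsigma(t)}2\,\frac{d\langle g^2\rangle_t}{dt}. \tag{25}$$

We take the square root, integrate over the interval and apply Cauchy–Schwarz in time:

$$\big|\tau_i\partial_{\tau_i}\langle f(Y)\rangle\big|\le\sqrt{C_iV_i/2},\qquad V_i=\langle g^2\rangle_{t_i}-\langle g^2\rangle_{t_{i-1}}\ge0. \tag{26}$$

The $V_i$ add up to $\langle\operatorname{Var}(f(Y)\,|\,\mathbf x(0),\eta)\rangle\le\mathcal V[f]$. Summing Eq. (26) over $i$, a final use of Cauchy–Schwarz together with Eq. (23) proves Eq. (9).

Equation (26) also gives $C_i\ge2(\tau_i\partial_{\tau_i}\langle f\rangle)^2/\operatorname{Var}f$ for every $f$. Smooth functions of compact support are dense in $L^2(\rho_\tau)$, so the supremum over $f$ of the right-hand side is the $i$th term in Eq. (10). Summing over $i$ proves Eq. (10).

## VI. Discussion

The uncertainty relation is the linear member of a family of inequalities that constrain the whole distribution of a current. Passing to nonlinear functions costs the information $I$, and Eq. (15) shows that this cost cannot be reduced in general. At fixed moments, $I$ grows only logarithmically as the readout is sharpened, whereas the gain can be proportional to $\Sigma$. This is why the bound becomes asymptotically exact in Sec. IV C. Equations (8) and (10) involve only the distribution of $Y$, so known Gaussian measurement noise can itself serve as $\eta$.

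The optimality we have shown concerns Eq. (9) as a function of $\Sigma$ and $I$. We do not claim that Eq. (13) is the best bound in terms of four moments, and for $|\Delta|\le V$ it coincides with Eq. (1). The proof also requires variables that are even under time reversal. Time-dependent driving and jump processes are covered in Appendix B.

## Appendix A: Regularity

The adjoint of Eq. (20) is

$$\mathcal L_i^\dagger p=\mathcal D\cdot(\mathbf B\,\mathcal Dp)-\mathbf F\cdot\mathcal Dp-(\nabla\cdot\mathbf F)\,p .$$

Its first two terms generate a diffusion of the same type with $\mathbf F$ reversed. The Feynman–Kac formula therefore gives

$$p(\mathbf x,r,t)=\mathbb E\big[\omega\,\varphi(r+\tilde R)\big].$$

Here $\varphi$ is the density of $\eta$, and $\tilde R$ collects the current increments of the auxiliary diffusion $\tilde{\mathbf x}$, which starts at $\mathbf x$ and traverses the intervals in reverse order. The weight $\omega=P_0(\tilde{\mathbf x}(t))\exp(-\int_0^t\nabla\cdot\mathbf F\,dt')$ lies between two positive constants.

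Since the coefficients are smooth and periodic, $\tilde R$ has Gaussian tails. Both $\omega$ and $\tilde R$ are smooth in $\mathbf x$, and their derivatives have moments of all orders, uniformly in $\mathbf x$ [19].

Every derivative of $p$ thus has the form $\mathbb E[\omega\,\varphi(r+\tilde R)X]$, where $X$ is a polynomial in $r+\tilde R$ whose random coefficients have all moments. Hence $p$ and its derivatives decay faster than any power of $r$. So does $|\mathcal Dp|^2/p$, because Cauchy–Schwarz bounds it by $\mathbb E[\omega\varphi|X|^2]$. Jensen's inequality gives $|\ln p|\le c(1+|r|^2)$.

The same differentiability, applied to the original process, shows that $g$ and its derivatives grow at most polynomially. If $f$ has bounded derivatives, then $|f(r+z)-f(r)|\le c|z|$, so $U-f(r)$ and its derivatives are bounded. All integrals in Sec. V therefore converge, and no boundary terms arise.

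## Appendix B: Time-dependent driving and jump processes

Let $\mathbf A$, $\mathbf G$ and $\mathbf Z$ depend on time through a smooth protocol $\lambda(\gamma t)$, and take $n=1$. Equations (21)–(23) and (25) are unchanged. Multiplying the generator by $1+\delta$ is equivalent to replacing $T$ by $(1+\delta)T$ and $\gamma$ by $\gamma/(1+\delta)$. To first order in $\delta$, this gives

$$(T\partial_T-\gamma\partial_\gamma)\langle f(Y)\rangle=\int_0^Tdt\,\langle\mathcal Lg\rangle_t .$$

Hence Eqs. (9) and (13) hold with $T\partial_T$ replaced by $T\partial_T-\gamma\partial_\gamma$. Linear $f$ gives the relation of Ref. [6].

Now consider a jump process on finitely many states, with time-independent rates $k_{xx'}$ for $x\to x'$ and a positive initial distribution. Assume that every transition has a reverse, and let the counter change by $z_{xx'}=-z_{x'x}$. For each edge, define

$$j_+=k_{xx'}\,p(x,r),\qquad j_-=k_{x'x}\,p(x',r+z_{xx'}),\qquad \varsigma=\sum_{\rm edges}\int dr\,(j_+-j_-)\ln\frac{j_+}{j_-}.$$

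Inserting $p=Pq$ splits the logarithm into two parts. The part containing the rates and $P$ gives $\sigma$, and the part containing $q$ gives $\dot h$. Thus Eq. (22) holds.

With $\delta g=g(x',r+z_{xx'})-g(x,r)$, we have

$$\langle\mathcal L_ig\rangle=\sum_{\rm edges}\int dr\,(j_+-j_-)\,\delta g,\qquad \frac{d\langle g^2\rangle}{dt}=\sum_{\rm edges}\int dr\,(j_++j_-)\,\delta g^2 .$$

Cauchy–Schwarz and the inequality $2(j_+-j_-)^2/(j_++j_-)\le(j_+-j_-)\ln(j_+/j_-)$ give Eq. (25). Equations (9), (10) and (13) therefore hold for jump processes too.

## References

[1] A. C. Barato and U. Seifert, Phys. Rev. Lett. **114**, 158101 (2015).

[2] T. R. Gingrich, J. M. Horowitz, N. Perunov and J. L. England, Phys. Rev. Lett. **116**, 120601 (2016).

[3] P. Pietzonka, F. Ritort and U. Seifert, Phys. Rev. E **96**, 012101 (2017); J. M. Horowitz and T. R. Gingrich, Phys. Rev. E **96**, 020103(R) (2017).

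[4] A. Dechant and S.-i. Sasa, J. Stat. Mech. (2018) 063209, arXiv:1708.08653.

[5] K. Liu, Z. Gong and M. Ueda, Phys. Rev. Lett. **125**, 140602 (2020).

[6] T. Koyuk and U. Seifert, Phys. Rev. Lett. **125**, 260604 (2020).

[7] A. Dechant, J. Phys. A **52**, 035001 (2019).

[8] A. Dechant and S.-i. Sasa, Phys. Rev. X **11**, 041061 (2021).

[9] C. Dieball and A. Godec, Phys. Rev. Lett. **130**, 087101 (2023).

[10] T. Aslyamov and M. Esposito, arXiv:2604.24626.

[11] T. Van Vu, V. T. Vo, R. Bao and K. Saito, arXiv:2611.26267.

[12] A. Dechant and S.-i. Sasa, Proc. Natl. Acad. Sci. USA **117**, 6430 (2020).

[13] T. Nishiyama and Y. Hasegawa, arXiv:2504.04790.

[14] É. Roldán and J. M. R. Parrondo, Phys. Rev. Lett. **105**, 150607 (2010).

[15] J. Knight and G. Pruessner, arXiv:2605.29201, and references therein.

[16] I. Di Terlizzi *et al.*, Science **383**, 971 (2024); I. Di Terlizzi, arXiv:2502.07540.

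[17] D. Hartich and A. Godec, Phys. Rev. Lett. **127**, 080601 (2021).

[18] J. M. Horowitz and M. Esposito, Phys. Rev. X **4**, 031015 (2014).

[19] H. Kunita, *Stochastic Flows and Stochastic Differential Equations* (Cambridge University Press, 1990).
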